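# Distributive hereditary C\*-subalgebras are ideals: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann and Bice proved that the $\vee$-distributive elements in the lattice of hereditary C\*-subalgebras of a C\*-algebra are exactly the closed two-sided ideals. We prove this, for arbitrary C\*-algebras, by a few lines of ring arithmetic and one application of the continuous functional calculus. No representations, states, polar decompositions or open projections are used. The same computation gives a stronger, self-dual statement: the ideals are exactly the elements that are not middle elements of a diamond sublattice. In an independent last section we give a short proof of the other principal result of Akemann and Bice, the separativity of \*-annihilators.

## 1. Introduction

Let $A$ be a C\*-algebra, not necessarily unital or separable, and let $\mathcal H(A)$ be the complete lattice of its hereditary C\*-subalgebras. The unqualified word *ideal* means closed two-sided ideal.

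**Theorem 1** (Akemann–Bice [1, §7]). *For $B\in\mathcal H(A)$ the following are equivalent.*

- (a) *$B$ is an ideal.*
- (b) *$B\wedge\bigvee_i C_i=\bigvee_i(B\wedge C_i)$ for every family $(C_i)$ in $\mathcal H(A)$.*
- (c) *$B$ is $\vee$-distributive, that is, $B\wedge(C\vee D)=(B\wedge C)\vee(B\wedge D)$ for all $C,D\in\mathcal H(A)$.*

### Previous work

The implication (a)⇒(b) was known in quantale theory [4]. Borceux, Rosický and Van den Bossche [3, Proposition 5] obtained a partial converse for liminal algebras and asked what the $\vee$-distributive elements are in general. Akemann and Bice answered this by proving (c)⇒(a). Theirs is the only proof of the general case that I know of.

It identifies $\mathcal H(A)$ with the lattice of open projections in the reduced atomic representation. Starting from an element $a$ with $a^*a\in B$ and $aa^*\notin B$, it has three stages.

1. The element $a$ is replaced by one with square zero, using a polar decomposition in $A''$, functional calculus and an operator inequality.
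2. A lemma shows that the partial isometry of the new element is a multiplier of a hereditary subalgebra, and computes a Sasaki projection in the lattice of open projections.
3. A separating positive functional is transported by the partial isometry to detect a failure of distributivity.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It keeps one ingredient of the original, the familiar fact that $ey(1-f)$ has square zero when $fe=e$. The rest of stage 1, and all of stages 2 and 3, become unnecessary. The reason is that we test distributivity on two left ideals defined by membership conditions. Their meets with the given left ideal are then visibly equal and never need to be computed.

Comparing a submodule with the graph of a homomorphism is a classical device in module theory, and our test pair adapts it. See Stephenson [8] on distributive modules, and [9, Theorem 4.3] for a lattice description of the two-sided ideals of a regular ring.

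The same pair gives the following strengthening, which I have not seen elsewhere. Say that three distinct elements of a lattice *form a diamond* if their three pairwise meets coincide and their three pairwise joins coincide. Equivalently, they are the middle elements of a five-element modular, nondistributive sublattice.

**Theorem 2.** *An element $B\in\mathcal H(A)$ fails to be an ideal if and only if there are $C,D\in\mathcal H(A)$ such that $B,C,D$ form a diamond.*

This contains both (c)⇒(a) and the companion result of [1, §7] that $\wedge$-distributive elements are ideals. It is proved in Section 3. Section 4 treats separativity. Neither of these sections is needed for Theorem 1.

### Background used

We use the continuous functional calculus, approximate units, the self-adjointness of ideals, and the following textbook correspondence ([5]; see [7, Theorem 1.5.2] or [6, Theorem 3.2.1]):

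> The map $L\mapsto L\cap L^*$ is an order isomorphism from the closed left ideals of $A$ onto $\mathcal H(A)$.

Under this map each ideal corresponds to itself. We may therefore prove Theorems 1 and 2 in the lattice of closed left ideals, where
$$M\wedge N=M\cap N,\qquad M\vee N=\overline{M+N}.$$
The symbol $1$ denotes the unit of the unitization of $A$.

## 2. Proof of Theorem 1

**(c)⇒(a).** Let $L$ be a $\vee$-distributive closed left ideal.

*Step 1. If $e,f\in L$ and $fe=e$, then $ey\in L$ for every $y\in A$.*

Put $z=ey(1-f)\in A$, so that $z^2=0$ and $fz=z$. The closed left ideals
$$M=\{a\in A: az\in L\},\qquad N=\{a\in A: a-az\in L\}$$
satisfy $L\cap M=L\cap N$. We have $z\in M$ because $z^2=0$, and $f+z\in N$ because $(f+z)-(f+z)z=f$. Therefore
$$f=(f+z)-z\ \in\ L\cap(M\vee N)=(L\cap M)\vee(L\cap N)\subseteq M .$$
This says that $z=fz\in L$. Hence $ey=z+eyf\in L$.

*Step 2. A closed left ideal $L$ with the property in Step 1 is two-sided.*

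Let $a\in L$ and $y\in A$. Let $g_n:[0,\infty)\to[0,1]$ be the continuous function that is $0$ on $[0,2^{-n}]$, is $1$ on $[2^{1-n},\infty)$, and is affine in between. The elements $e_n=g_n(a^*a)$ lie in $C^*(a^*a)\subseteq L$ and satisfy $e_{n+1}e_n=e_n$. Thus $e_ny\in L$. Since
$$\|a-ae_n\|^2=\|(1-e_n)a^*a(1-e_n)\|\le 2^{1-n},$$
we get $ay=\lim_n a(e_ny)\in L$.

**(a)⇒(b).** This is the standard argument. Let $L$ be an ideal with approximate unit $(u_\lambda)$, and let $(M_i)$ be closed left ideals. Then $u_\lambda M_i\subseteq L\cap M_i$ for all $i$, so left multiplication by $u_\lambda$ maps $\bigvee_iM_i$ into $\bigvee_i(L\cap M_i)$. Each $a\in L\cap\bigvee_iM_i$ equals $\lim_\lambda u_\lambda a$ and therefore lies in $\bigvee_i(L\cap M_i)$. The reverse inclusion is trivial.

**(b)⇒(c)** is trivial. ∎

To picture Step 1, take $A=M_2(\mathbb C)$, $L=Ae_{11}$, $e=f=e_{11}$ and $y=z=e_{12}$. Then $L$, $M$ and $N$ consist of the matrices with second column zero, first column zero, and equal columns, respectively.

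As in [1], it follows that the lattice determines the quantale multiplication.

**Corollary** ([1, §7]). *For closed left ideals $K$ and $L$,*
$$\overline{\operatorname{span}}(KL)=\widehat K\wedge L,$$
*where $\widehat K$ is the least $\vee$-distributive element above $K$.*

*Proof.* By Theorem 1, $\widehat K$ is the ideal $\overline{\operatorname{span}}(KA)$ generated by $K$. Clearly $KL\subseteq\widehat K\cap L$. Conversely, an approximate unit of $\widehat K$ shows that $\widehat K\cap L\subseteq\overline{\operatorname{span}}(\widehat KL)$, and this is contained in $\overline{\operatorname{span}}(KL)$ because $AL\subseteq L$. ∎

Taking adjoints gives the version for closed right ideals.

## 3. Proof of Theorem 2

Suppose $B,C,D$ form a diamond, with common meet $O$ and common join $J$. Then $O<B<J$, so
$$B\wedge(C\vee D)=B\ne O=(B\wedge C)\vee(B\wedge D).$$
By Theorem 1, $B$ is not an ideal. Note that $B$ is not $\wedge$-distributive either, since
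$$B\vee(C\wedge D)=B\ne J=(B\vee C)\wedge(B\vee D).$$

Conversely, let $L$ be a closed left ideal that is not two-sided. By Step 2 there are $e,f\in L$ and $y\in A$ with $fe=e$ and $ey\notin L$. Define $z,M,N$ as in Step 1. Then $fz=z\notin L$, so $f\notin M$. Put
$$O=L\cap M,\qquad J=L\vee N,\qquad M'=M\cap J.$$
We show that $L,M',N$ form a diamond.

Any two of the conditions $a\in L$, $az\in L$ and $a-az\in L$ imply the third. So all pairwise intersections of $L,M,N$ equal $O$. As $L,N\subseteq J$, the same is true of $L,M',N$.

For the joins, note that $az\in M$ for every $a\in A$, because $z^2=0$.

- If $a\in L$, then $a+az\in N$. Hence $az\in M'$ and $a\in N+M'$.
- If $a\in N$, then $a-az\in L$. Hence $az\in M'$ and $a\in L+M'$.

So all pairwise joins equal $J$. Finally, $f\in J\setminus O$. The three elements are therefore distinct, since two equal elements would have the same meet and join. ∎

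## 4. Separativity of \*-annihilators

A *\*-annihilator* is a set of the form
$$S^\perp=\{a\in A: sa=0=sa^*\text{ for all }s\in S\},\qquad S\subseteq A.$$
The \*-annihilators belong to $\mathcal H(A)$ and are closed under intersection.

Fix any faithful representation $A\subseteq\mathcal B(H)$. For $B\in\mathcal H(A)$, let $p_B$ be the projection onto the closed span of $BH$. It is the strong limit of any approximate unit of $B$. We also use the inclusion $BAB\subseteq B$, which is immediate from $B=L\cap L^*$.

**Theorem 3** (Akemann–Bice [1, §§8–9]; see also [2]). *Let $B$ be a \*-annihilator and let $C\in\mathcal H(A)$ with $C\not\subseteq B$.*

- (i) *There is a nonzero \*-annihilator $D\subseteq C$ with $\|p_Bp_D\|<1$. In particular, $B\cap D=\{0\}$.*
- (ii) *For every $\varepsilon>0$ there is a nonzero \*-annihilator $D\subseteq B\vee C$ with $\|p_Bp_D\|\le\varepsilon$. The join is taken in $\mathcal H(A)$.*

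Part (i) says that $B$ is separative, both in $\mathcal H(A)$ and in the lattice of \*-annihilators. Part (ii), for $B\subsetneq C$, says that $B$ is $\varepsilon$-SSC for all $\varepsilon>0$ in the terminology of [1]. The proofs in [1] rest on four $\varepsilon$–$\delta$ lemmas about spectral projections. We replace them by the exact inequality in part (a) of the next lemma.

**Lemma 4.** *Let $C\in\mathcal H(A)$.*

- (a) *Let $b\in A$ be self-adjoint and $t\in\mathbb R$. Suppose $\langle b\xi,\xi\rangle>t$ for some unit vector $\xi\in p_CH$. Then there is a nonzero $w\in C$ such that $\langle b\eta,\eta\rangle\ge t\|\eta\|^2$ for all $\eta\in\overline{wH}$.*
- (b) *For each nonzero $w\in C$ there is a nonzero \*-annihilator $D\subseteq C$ with $p_DH\subseteq\overline{wH}$.*

*Proof.* (a) Choose $c\geq0$ from an approximate unit of $C$ so that $\langle(b-t)c\xi,c\xi\rangle>0$. The self-adjoint element $h=c(b-t)c\in C$ then has nonzero positive part $h_+$. Put $w=ch_+\in C$. Then
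$$w^*(b-t)w=h_+hh_+=h_+^3$$
is positive and nonzero, which gives both assertions.

(b) With $g_n$ as in Section 2, put $e=g_n(ww^*)$ and $f=g_{n+1}(ww^*)$, where $n$ is so large that $e\neq0$. The \*-annihilator
$$D=(A(1-f))^\perp=\{a\in A: fa=a=af\}$$
contains $e$. Moreover, $D\subseteq fAf\subseteq C$ and $DH\subseteq fH\subseteq\overline{wH}$. ∎

*Proof of Theorem 3(i).* Write $B=S^\perp$. Since $C=C^*$ and $C\not\subseteq B$, some $s\in S$ has $sC\ne\{0\}$. Put $b=s^*s/\|s\|^2$. As $bB=\{0\}$, we have $0\le b\le1-p_B$. Also $\langle b\xi,\xi\rangle>t$ for some unit vector $\xi\in p_CH$ and some $t>0$. The two parts of Lemma 4 give a nonzero \*-annihilator $D\subseteq C$ such that
$$\|p_B\eta\|^2\le\|\eta\|^2-\langle b\eta,\eta\rangle\le(1-t)\|\eta\|^2\qquad(\eta\in p_DH).$$
Hence $\|p_Bp_D\|<1$. It follows that $p_BH\cap p_DH=\{0\}$, and so $B\cap D=\{0\}$. ∎

Part (ii) follows by applying the next proposition to $B$ and the algebra supplied by (i). The proposition is the quantitative theorem of [1, §8], with the lower bound $1-\lambda-\varepsilon$ given there improved to $1-\lambda$. As in [1], the idea is to move away from $B$ by multiplying by $1-b$ for a suitable $b\in B$.

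**Proposition 5.** *Let $B,C\in\mathcal H(A)$ with $C\ne\{0\}$ and $\lambda=\|p_Bp_C\|^2<1$. For every $\varepsilon>0$ there is a nonzero \*-annihilator $D\subseteq B\vee C$ with*
$$\|p_Bp_D\|\le\varepsilon\qquad\text{and}\qquad\|p_Cp_D\|^2\ge1-\lambda .$$

*Proof.* Put $p=p_B$ and $\delta=\varepsilon^2(1-\lambda)$. The supremum of $\langle p\xi,\xi\rangle$ over unit vectors $\xi\in p_CH$ is $\lambda$. So there are such a vector $\xi$ and a positive contraction $b\in B$ with $\langle b\xi,\xi\rangle>\lambda-\delta$. Note that $pb=b$ and $0\le b\le p$. Lemma 4(a) gives a nonzero $w\in C$ such that every unit vector $\eta\in wH$ satisfies
$$\lambda-\delta\le\langle b\eta,\eta\rangle\le\langle p\eta,\eta\rangle\le\lambda .$$
For such an $\eta$, put $\zeta=(1-b)\eta$. Then
$$\|\zeta\|^2\ge\|(1-p)\zeta\|^2=\|(1-p)\eta\|^2\ge1-\lambda. \tag{1}$$
Since $0\le p-b\le1$,
$$\|p\zeta\|^2=\|(p-b)\eta\|^2\le\langle(p-b)\eta,\eta\rangle\le\delta\le\varepsilon^2\|\zeta\|^2. \tag{2}$$
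Since $0\le 1-b\le1$, we have $\langle\zeta,\eta\rangle\ge\|\zeta\|^2$. As $\eta$ is a unit vector in $p_CH$, this gives
$$\|p_C\zeta\|^2\ge\langle\zeta,\eta\rangle^2\ge\|\zeta\|^4\ge(1-\lambda)\|\zeta\|^2. \tag{3}$$

By (1), the element $v=(1-b)w\in B\vee C$ is nonzero. By homogeneity and continuity, (2) and (3) yield
$$\|p\zeta\|\le\varepsilon\|\zeta\|\quad\text{and}\quad\|p_C\zeta\|^2\ge(1-\lambda)\|\zeta\|^2\qquad\text{for all }\zeta\in\overline{vH}.$$
Now apply Lemma 4(b) to $v\in B\vee C$. ∎
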